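\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}

\def\C{\mathbb C}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\H{\mathcal H}
\def\G{\mathcal G}
\def\DD{\mathscr D}
\def\F{\mathscr F}
\def\W{\mathscr W}
\def\Sob{\mathsf H}
\def\dom{\mathcal D}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\one{\mathbf 1}
\def\Const{{\rm Const.}\,}
\def\X{\langle x\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator*{\slim}{s-lim}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumption}[Theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{The Dirac--Coulomb equation in a plane electromagnetic wave: asymptotic
completeness}
\author{Claude}
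\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a relativistic electron in the field of a nucleus and of a periodic plane
electromagnetic wave, without dipole approximation. The intensity, frequency and
polarisation of the wave are arbitrary, and point nuclei of charge $Z\le137$ are
allowed. We prove that the Floquet operator has no singular continuous spectrum, that
its eigenvalues can accumulate only at two thresholds given by the dressed mass, and
that the Coulomb-modified wave operators relative to the Volkov dynamics exist and are
asymptotically complete. In particular, the scattering operator of laser-assisted Mott
scattering is well defined and unitary. The proof rests on a Mourre estimate for the
Floquet operator which requires no bound on the energy.
\end{abstract}

\section{Introduction}

The Dirac equation can be solved explicitly in a Coulomb field and, as Volkov
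\cite{Vol35} found in 1935, in a plane electromagnetic wave. The superposition of the
two fields leads to the equation
\begin{equation}\label{eq_intro}
i\partial_t\psi=\Big(\alpha\cdot\big(p-a(t-x_3)\big)+m\beta-\frac\nu{|x|}\Big)\psi,
\end{equation}
with $a$ a periodic vector potential orthogonal to the $x_3$-axis. It describes a
hydrogen-like ion in a laser beam and is a basic model of strong-field physics (see
\cite{FIK23} for a review of that field). It is usually studied through approximations.
Szymanowski et al.\ \cite{SVTMK97} compute cross sections between Volkov states in the
first Born approximation, and Di Piazza and Milstein \cite{DM14} treat both fields in an
ultrarelativistic quasiclassical regime. Behind such calculations lies the expectation
that every solution which is not bound behaves for large times like a Volkov wave
packet, up to a Coulomb phase. This is the problem of asymptotic completeness for
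\eqref{eq_intro}.

Two neighbouring problems are well understood. For $a=0$, the scattering theory goes
back to Dollard and Velo \cite{DV66}, and general long-range static fields are covered
by \cite{Dau04,GY01}. For the Schr\"odinger equation with time-periodic potentials,
completeness is due to Yajima \cite{Yaj77} and Howland \cite{How79} in the short-range
case and to Kitada and Yajima \cite{KY82} in the long-range case; see \cite{MS04,Ski26}
for several particles. These results apply to laser fields in the dipole approximation,
where $a(t-x_3)$ is replaced by $a(t)$ and the field can be removed by a change of
frame. For a true travelling wave, the completeness of the Volkov states is known when
$\nu=0$ (see \cite{DiP18}), and the nonrelativistic dipole approximation has been
justified for finite times \cite{BGK18}. To our knowledge, asymptotic completeness and
the absence of singular continuous spectrum have remained open for \eqref{eq_intro},
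even with the Coulomb potential replaced by a smooth short-range one.

We prove both properties for all $|\nu|<1$ and all continuous periodic profiles $a$.
Three features separate this problem from the ones above.
\begin{itemize}
\item[(i)] An electron moving almost at the speed of light along the wave oscillates
slowly, with an arbitrarily large amplitude. Its motion is therefore not a uniformly
bounded perturbation of a straight line.
\item[(ii)] Velocities are bounded, so the effect of the potential over one period does
not vanish at high energy. No compactness of the difference of the Floquet operators is
available.
\item[(iii)] The energy is not conserved, and every interval of quasi-energies contains
states of arbitrarily high energy. Energy cutoffs cannot be used to control the Coulomb
singularity.
\end{itemize}

Section \ref{Sec_model} contains the definition of the model and the statements on the
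spectrum (Theorem \ref{thm_spectrum}), on the wave operators (Theorem
\ref{thm_complete}) and on the velocity and momentum of the electron (Corollary
\ref{cor_velocity}). Section \ref{Sec_abstract} collects the abstract commutator results
that we need. They are applied in Section \ref{Sec_Dirac}. Points (i) and (iii) are
dealt with in Subsections \ref{Sec_Volkov} and \ref{Sec_Coulomb}, point (ii) and the
spectral analysis in Subsection \ref{Sec_Mourre}, and the wave operators in Subsection
\ref{Sec_wave}.

\section{Model and main results}\label{Sec_model}

We work in $\H:={\rm L}^2(\R^3,\C^4)$, with $p:=-i\nabla$, $\X:=(1+|x|^2)^{1/2}$ and
$\Sob^s$ the Sobolev spaces. The Dirac matrices $\alpha_1,\alpha_2,\alpha_3,\beta$ are
Hermitian, anticommute and have square $1$. We write $\alpha_\perp:=(\alpha_1,\alpha_2)$
and $p_\perp:=(p_1,p_2)$, and we fix a mass $m>0$ and a period $T>0$.

\begin{Assumption}[Wave and potential]\label{ass}
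The function $a:\R\to\R^2$ is continuous, $T$-periodic and has mean zero. The potential
is
$$
V(t,x)=-\nu|x|^{-1}+V_0(t,x),\qquad\nu\in(-1,1),
$$
with $V_0:\R\times\R^3\to\R$ continuous and $T$-periodic in $t$. Moreover, there exist
$\kappa\in\R$ and $\sigma\in(0,1)$ such that
$$
\big|V(t,x)+\kappa|x|^{-1}\big|\le\Const|x|^{-1-\sigma}\qquad\hbox{for $|x|\ge1$.}
$$
\end{Assumption}

The condition on the mean of $a$ is a choice of gauge. Equation \eqref{eq_intro}
corresponds to $V_0=0$ and $\kappa=\nu$. In physical units $\nu$ is $Z$ times the fine
structure constant, so $\nu<1$ means $Z\le137$. The term $V_0$ allows for screening and
for any finite number of extended nuclei.

The operator $\alpha\cdot p-\nu|x|^{-1}$ on $\Sob^1$ has a unique self-adjoint extension
$H_\nu$ with domain contained in $\Sob^{1/2}$ (see \cite{Nen76} and
\cite[Thm.~1]{ELS21}). One has
\begin{equation}\label{eq_domain}
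\dom(H_\nu)=\big\{\psi\in\Sob^{1/2}\mid(\alpha\cdot p-\nu|x|^{-1})\psi\in\H\big\},
\end{equation}
because Kato's inequality $|x|^{-1}\le\frac\pi2|p|$ shows that the right-hand side is the
domain of a symmetric extension of $H_\nu$. We set
\begin{align*}
H_0(t)&:=\alpha\cdot p+m\beta-\alpha_\perp\cdot a(t-x_3),\\
H(t)&:=H_\nu+m\beta-\alpha_\perp\cdot a(t-x_3)+V_0(t,x).
\end{align*}
The time-dependent terms are bounded and norm continuous. So the Dyson series
\cite[Sec.~X.12]{RS2} defines unitary propagators $U_0(t)$ and $U(t)$ from time $0$ to
time $t$. The Floquet operators are $U_0:=U_0(T)$ and $U:=U(T)$. The dressed mass and
the set of thresholds are
$$
m_*:=\Big(m^2+\frac1T\int_0^T|a(s)|^2\,\d s\Big)^{1/2}
\quad\hbox{and}\quad
\tau_*:=\big\{\e^{-iTm_*},\e^{iTm_*}\big\}\subset\T,
$$
with $\T$ the unit circle. We denote by $E^U$ the spectral measure of $U$, by
$\sigma_{\rm p}(U)$ the set of its eigenvalues, and by $P_{\rm p}$ the projection onto
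the closed span $\H_{\rm p}(U)$ of its eigenvectors. Assumption \ref{ass} is in force in
all statements about the model.

\begin{Theorem}[Spectrum of $U$]\label{thm_spectrum}
The operator $U$ has no singular continuous spectrum. Each closed subset of
$\T\setminus\tau_*$ contains finitely many eigenvalues of $U$, counted with
multiplicity. If $s>1/2$ and $\Theta\subset\T\setminus(\tau_*\cup\sigma_{\rm p}(U))$ is
closed, then
$$
\sum_{n\in\Z}\big\|\X^{-s}U^nE^U(\Theta)\psi\big\|^2\le\Const\|\psi\|^2,\qquad\psi\in\H.
$$
\end{Theorem}

Here and below, closed sets are closed in $\T$. To define the wave operators, let $D$ be
the self-adjoint closure of $H_0(0)-p_3$. It commutes with $p_1$ and $p_2$. We put
\begin{equation}\label{eq_def_v}
N:=m_*^2+|p_\perp|^2+D^2,\qquad
v:=\Big(\frac{2p_1D}N,\;\frac{2p_2D}N,\;1-\frac{2D^2}N\Big),\qquad
w:=\frac{2m_*D}N.
\end{equation}
The operators $v_1,v_2,v_3,w$ are bounded, self-adjoint and commute, and
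$|v|^2+w^2=1$. On a Volkov wave with quasi-momentum $q$ and quasi-energy
$E=\pm(|q|^2+m_*^2)^{1/2}$ one has $D=E-q_3$, $v=q/E$ and $w=m_*/E$. Thus $v$ is the drift
velocity of the electron in the wave. We show in Lemma \ref{lemma_U_0} that $|v|$ is
injective.

\begin{Theorem}[Asymptotic completeness]\label{thm_complete}
The limits
$$
\Omega_\pm:=\slim_{t\to\pm\infty}U(t)^*U_0(t)\exp\big(\pm i\kappa|v|^{-1}\ln|t|\big)
$$
exist on $\H$. They are isometries, they satisfy $U\Omega_\pm=\Omega_\pm U_0$, and
$$
\Ran\Omega_+=\Ran\Omega_-=\H_{\rm p}(U)^\perp.
$$
In particular, the scattering operator $\Omega_+^*\Omega_-$ is unitary and commutes with
$U_0$.
\end{Theorem}

The logarithmic factor is Dollard's phase \cite{Dol64}, evaluated on the drift velocity.
Our last result gives the limit law of $x/t$ and shows that collisions with the nucleus
in the wave do not accelerate the electron indefinitely.

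\begin{Corollary}[Velocity and momentum]\label{cor_velocity}
\begin{enumerate}
\item[(a)] For each continuous $f:\R^3\to\C$ vanishing at infinity,
$$
\slim_{t\to\pm\infty}U(t)^*f(x/t)U(t)=f(0)P_{\rm p}+\Omega_\pm f(v)\Omega_\pm^*.
$$
\item[(b)] For each $\psi\in\H$, one has
$\lim_{R\to\infty}\sup_{t\in\R}\|\one_{|p|\ge R}\,U(t)\psi\|=0$.
\end{enumerate}
\end{Corollary}

These results hold whether or not $U$ has eigenvalues, a question which we do not
address.

The main step of the proofs is a Mourre estimate for $U$. Our conjugate operator is a
bounded perturbation of $\frac12(x\cdot v+v\cdot x)$, which for $a=0$ is a familiar
conjugate operator for Dirac Hamiltonians (see for instance \cite{Dau04}). Algebraic
identities show that $\alpha-v$ averages to zero along the Volkov dynamics, uniformly in
the energy (Proposition \ref{prop_drift}). A scaling argument shows that the electron
spends little time near the nucleus, again uniformly in the energy (Lemma
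\ref{lemma_sojourn}). From this we deduce that the increments of
$\frac12(x\cdot v+v\cdot x)$ under $U$ and under $U_0$ differ by a compact operator
(Proposition \ref{prop_compact}). This replaces the compactness of $U-U_0$.

\section{Commutator methods for unitary operators}\label{Sec_abstract}

In this section $U$ and $U_0$ are arbitrary unitary operators, and $A$ is a self-adjoint
operator, in some Hilbert space. For bounded operators, $X\approx X'$ means that $X-X'$
is compact, and $X\gtrsim X'$ means that $X-X'$ is nonnegative up to a compact operator.

\subsection{Mourre estimate}

Let $\sigma\in(0,1)$. We call the pair $(U,A)$ $\sigma$-regular if $U\dom(A)=\dom(A)$, if
$K:=U^*AU-A$ extends to a bounded operator, and if
$$
\big\|[\e^{irA},K]\big\|\le\Const|r|^\sigma,\qquad r\in\R.
$$
Since $[A,U]=UK$, the operator $U$ then belongs to the class $C^{1+0}(A)$ of
\cite{FRT13}. The next statement is therefore contained in
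\cite[Thm.~2.7 and Prop.~2.9]{FRT13}.

\begin{Theorem}[Fern\'andez, Richard, Tiedra de Aldecoa]\label{thm_FRT}
Let $(U,A)$ be $\sigma$-regular, and assume that
$E^U(\Theta)KE^U(\Theta)\gtrsim cE^U(\Theta)$ for some open set $\Theta\subset\T$ and
some $c>0$. Then $\Theta$ contains no singular continuous spectrum of $U$ and finitely
many eigenvalues, counted with multiplicity. Moreover, for $s>1/2$ and
$\Theta'\subset\Theta\setminus\sigma_{\rm p}(U)$ closed,
$$
\sum_{n\in\Z}\big\|\langle A\rangle^{-s}U^nE^U(\Theta')\psi\big\|^2\le\Const\|\psi\|^2.
$$
\end{Theorem}

In \cite[Cor.~2.10]{FRT13} and \cite[Sec.~3.4]{RST18}, a Mourre estimate is transferred
from $U_0$ to $U$ by comparing the commutators and the functional calculi modulo compact
operators. There, $U$ and $U_0$ agree modulo compact operators, possibly after an
identification of the Hilbert spaces. We use the same technique under a weaker
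hypothesis.

\begin{Lemma}[Transfer of positivity]\label{lemma_transfer}
Let $w$ be a bounded self-adjoint operator commuting with $U_0$, with $w(U-U_0)$ compact.
Let $\Theta,\Theta'\subset\T$ be open with $\overline\Theta\subset\Theta'$, and let
$\rho:=\|wE^{U_0}(\Theta')\|$. Then
$$
E^U(\Theta)(1-w^2)E^U(\Theta)\gtrsim(1-\rho^2)E^U(\Theta).
$$
\end{Lemma}

\begin{proof}
We have $wU\approx U_0w$, hence $wU^n\approx U_0^nw$ for $n\in\Z$, and hence
$wf(U)\approx f(U_0)w$ for $f\in C(\T)$. Take $f$ supported in $\Theta'$ with $0\le f\le1$
and $f=1$ on $\Theta$. Then $wE^U(\Theta)\approx f(U_0)wE^U(\Theta)$, and the last
operator has norm at most $\rho$.
\end{proof}

\subsection{Minimal escape estimate}

Let $F\in C^\infty(\R)$ have compactly supported derivative, and write
$F'(y)=\int g(r)\e^{iry}\,\d r$ with $g$ a Schwartz function. For $S$ self-adjoint, one has
\begin{equation}\label{eq_calculus}
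F(S)=F(0)+\int_\R g(r)\,\frac{\e^{irS}-1}{ir}\,\d r\qquad\hbox{on $\dom(S)$.}
\end{equation}
If $S_1,S_2$ are self-adjoint and $X$ is bounded with $X\dom(S_2)\subset\dom(S_1)$, then
\eqref{eq_calculus} and Duhamel's formula give
\begin{equation}\label{eq_lipschitz}
\|F(S_1)X-XF(S_2)\|\le\|g\|_{{\rm L}^1}\|S_1X-XS_2\|.
\end{equation}
The following is a discrete-time version, for H\"older regularity, of an estimate of
Hunziker, Sigal and Soffer \cite[Thm.~1.1]{HSS99}. The proof follows their method.

\begin{Proposition}[Minimal escape]\label{prop_escape}
Let $(U,A)$ be $\sigma$-regular, and assume that $E^U(\Theta)KE^U(\Theta)\ge4cE^U(\Theta)$
for some open set $\Theta$ and some $c>0$. Let $\psi=f(U)\varphi$ with
$f\in C^\infty_{\rm c}(\Theta)$ and $\varphi\in\dom(A)$. Then
$$
\big\|\one_{A\le2cn}\,U^n\psi\big\|\le\Const n^{-\sigma/2},\qquad n\ge1.
$$
\end{Proposition}

\begin{proof}
Since $\|[A,U^j]\|\le|j|\,\|K\|$, smooth functions of $U$ preserve $\dom(A)$ and have
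bounded commutators with $A$. In particular $\psi\in\dom(A)$. Take a real
$u\in C^\infty_{\rm c}((-2,-1))$ with $\int u^2=1$, and let $F(y):=\int_y^\infty u^2$. For
fixed $n$, set
$$
S_j:=\frac{A-4cj}{cn}\quad\hbox{and}\quad X:=\frac{K-4c}{cn}.
$$
Then $U^*S_{j+1}U=S_j+X$, $\|X\|=O(n^{-1})$ and
$\|[\e^{irS_j},X]\|=O(|r|^\sigma n^{-1-\sigma})$, uniformly in $j$. By Duhamel's formula,
$$
\e^{ir(S_j+X)}-\e^{irS_j}=irX\e^{irS_j}+O\big((r^2+|r|^{1+\sigma})n^{-1-\sigma}\big).
$$
We also have $[u(S_j),X]=O(n^{-1-\sigma})$. So \eqref{eq_calculus} yields
$$
U^*F(S_{j+1})U-F(S_j)=-u(S_j)Xu(S_j)+O(n^{-1-\sigma}).
$$
Choose $f_1\in C^\infty_{\rm c}(\Theta)$ with $f_1f=f$. By \eqref{eq_lipschitz}, the vector
$\xi:=u(S_j)U^j\psi$ satisfies $\xi=f_1(U)\xi+O(n^{-1})$. The form of $X$ is nonnegative
on $\Ran E^U(\Theta)$, so $\langle\xi,X\xi\rangle\ge-\Const n^{-2}$. Summing over
$j=0,\ldots,n-1$, we obtain
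$$
\langle U^n\psi,F(S_n)U^n\psi\rangle\le\langle\psi,F(S_0)\psi\rangle+\Const n^{-\sigma}.
$$
It remains to note that $F(S_n)\ge\one_{A\le2cn}$ and
$\langle\psi,F(S_0)\psi\rangle\le(cn)^{-2}\|A\psi\|^2$.
\end{proof}

\section{The Dirac equation in a plane wave}\label{Sec_Dirac}

We return to the model of Section \ref{Sec_model}. We write $\re X:=\frac12(X+X^*)$. We
fix $\chi\in C^\infty(\R^3,[0,1])$ with $\chi(x)=0$ for $|x|\le1$ and $\chi(x)=1$ for
$|x|\ge2$, and for $R>0$ we set
$$
\chi_R(x):=\chi(x/R)\quad\hbox{and}\quad\phi_R:=1-\chi_R.
$$

\subsection{Weighted estimates for the propagators}

Let $\DD:=\bigcap_{s}\dom(\X^s)$. For $r\in\R$, let $\W^r$ be the set of operators
$X:\DD\to\DD$ such that $\X^{s+r}X\X^{-s}$ is bounded for all $s\in\R$. These sets are
stable under adjoints, and $\W^r\W^{r'}\subset\W^{r+r'}$. When $X$ depends on $t$, the
bounds are understood to be locally uniform in $t$. We use three elementary facts.

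First, if $X$ is bounded and $\xi\mapsto\e^{i\xi\cdot x}X\e^{-i\xi\cdot x}$ is smooth in
norm, then $X$ and $[x_j,X]$ belong to $\W^0$. This is seen by commuting monomials in $x$
through these operators, and then using duality and interpolation. Secondly, if
$X\in\W^r$ is compact and $r>1$, then $x_jX$ and $Xx_j$ are compact, as one sees by
truncating $x_j$. Thirdly, let $\F$ be the set of functions
$\zeta(y)=\int_{\R^3}\widehat\zeta(\xi)\e^{i\xi\cdot y}\,\d\xi$ with
$\langle\xi\rangle^2\widehat\zeta\in{\rm L}^1$. Then
\begin{equation}\label{eq_scaled}
\big\|[\zeta(x/R),X]\big\|\le\Const R^{-1}\max_j\big\|[x_j,X]\big\|,\qquad\zeta\in\F.
\end{equation}

\begin{Lemma}\label{lemma_propagators}
\begin{enumerate}
\item[(a)] One has $U(t)\in\W^0$ and $U(t)^*xU(t)=x+\int_0^tU(s)^*\alpha U(s)\,\d s$. The
same holds for $U_0(t)$.
\item[(b)] Let $R=R(t)>0$ be a smooth function. Then, in the strong sense,
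$$
\frac\d{\d t}\,U_0(t)^*\chi_RU(t)
=U_0(t)^*\big(\partial_t\chi_R+\alpha\cdot\nabla\chi_R-iV\chi_R\big)U(t).
$$
\item[(c)] $U(t)-U_0(t)\in\W^1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) By \eqref{eq_domain}, $\e^{i\xi\cdot x}$ preserves $\dom(H_\nu)$. So
$\e^{i\xi\cdot x}U(t)\e^{-i\xi\cdot x}$ is the propagator of $H(t)-\alpha\cdot\xi$. Its
Dyson series is entire in $\xi$, and the first order term gives the formula. The proof
for $U_0(t)$ is identical.

(b) By \eqref{eq_domain}, $\chi_R$ maps $\dom(H_\nu)$ into $\Sob^1$, and
$(\alpha\cdot p)\chi_R-\chi_RH_\nu=-i\alpha\cdot\nabla\chi_R+\nu|x|^{-1}\chi_R$ is bounded.
Hence $\e^{it\alpha\cdot p}\chi_R\e^{-itH_\nu}$ is strongly $C^1$. So are
$U_0(t)^*\e^{-it\alpha\cdot p}$ and $\e^{itH_\nu}U(t)$, and the product rule gives the
claim.

(c) Integrate (b) with $R=1$, and note that $\phi_1$, $\nabla\chi$ and $V\chi$ belong to
$\W^1$.
\end{proof}

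\subsection{The Volkov dynamics}\label{Sec_Volkov}

Put $\tilde a(x_3):=a(-x_3)$ and $b:=m\beta-\alpha_\perp\cdot\tilde a$, so that
$D=\alpha\cdot p-p_3+b$. Comparing Dyson series, one finds
\begin{equation}\label{eq_U_0}
U_0(t)=\e^{-itp_3}\e^{-itD}.
\end{equation}
The translation $\e^{-iTp_3}$ commutes with $D$. Therefore
$$
v(t):=U_0(t)vU_0(t)^*=\e^{-itp_3}v\,\e^{itp_3}
$$
is $T$-periodic. We set $(P_1,P_2,P_3):=(p_1,p_2,D)$ and
$$
G:=N^{-1},\qquad G_j:=P_jN^{-1},\qquad G_{jl}:=P_jP_lN^{-1}.
$$
With these notations, $v=(2G_{13},2G_{23},1-2G_{33})$ and $w=2m_*G_3$.

\begin{Lemma}\label{lemma_G}
The operators $G,G_j,G_{jl}$ and their commutators with the components of $x$ belong to
$\W^0$. If $\phi$ is a bounded smooth function with bounded gradient, then
\begin{equation}\label{eq_com_G}
[\phi,G_{jl}]=c_jG_l+G_jc_l-\sum_{r=1}^3\big(G_{jr}c_rG_l+G_jc_rG_{rl}\big),
\end{equation}
with $c_1:=i\partial_1\phi$, $c_2:=i\partial_2\phi$ and
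$c_3:=i(\alpha\cdot\nabla\phi-\partial_3\phi)$. In particular, $[\phi,v_j(t)]\in\W^r$ if
$\nabla\phi=O(\X^{-r})$.
\end{Lemma}

\begin{proof}
Let $\G:=\bigcap_j\dom(P_j)=\dom(N^{1/2})$. Each $P_j$ maps $\G$ to $\H$ and $\H$ to $\G^*$,
and $N=m_*^2+\sum_jP_j^2$ is an isomorphism from $\G$ to $\G^*$. Multiplication by $\phi$
preserves $\G$ and $[\phi,P_j]=c_j$. So \eqref{eq_com_G} follows from $G_{jl}=P_jGP_l$ and
$[\phi,G]=-G[\phi,N]G$.

Conjugation by $\e^{i\xi\cdot x}$ adds to $P_j$ a constant matrix which is linear in $\xi$.
It thus turns $N$ into a polynomial family of isomorphisms from $\G$ to $\G^*$. The
inverses are smooth in $\xi$, and the first claim follows.
\end{proof}

We now use the light-front projections $\Lambda_\pm:=\frac12(1\pm\alpha_3)$, a standard
device in field theory \cite{KS70}. After a Fourier transform in $(x_1,x_2)$, the operator
$p_\perp$ becomes a parameter $k\in\R^2$. In the fibre ${\rm L}^2(\R,\C^4)$ one has
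$$
D=B-2\Lambda_-p_3,\qquad B:=\alpha_\perp\cdot k+b,
$$
with domain $\{\psi\mid\Lambda_-\psi\in\Sob^1\}$. The matrix $B$ satisfies
$B\Lambda_\pm=\Lambda_\mp B$ and $B^2=\mu^2$, where $\mu^2:=m^2+|k-\tilde a|^2$. The mean
of $\mu^2$ over a period is $M^2:=m_*^2+|k|^2$, and $N=M^2+D^2$. All the calculations
below derive from the relations
\begin{equation}\label{eq_basic}
\Lambda_+D=B\Lambda_-,\qquad D\Lambda_+=B\Lambda_+,\qquad i[D,g]=-2g'\Lambda_-,
\end{equation}
where $g$ is any scalar periodic $C^1$ function of $x_3$.

\begin{Lemma}[Floquet operator $U_0$]\label{lemma_U_0}
The operators $w$ and $|v|$ are injective, and $U_0=\exp(-iTm_*w^{-1})$.
\end{Lemma}

\begin{proof}
We decompose each fibre further into Bloch fibres, on which $\e^{-iTp_3}$ is a scalar. On a
Bloch fibre $\Lambda_-(D-i)^{-1}$ is compact by Rellich's theorem, and then so is
$\Lambda_+D(D-i)^{-1}$ by \eqref{eq_basic}. Thus $D(D-i)^{-2}$ is compact, and the Bloch
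fibre has an orthonormal basis of eigenvectors of $D$. With $\psi_\pm:=\Lambda_\pm\psi$,
the equation $D\psi=\lambda\psi$ reads
$$
B\psi_-=\lambda\psi_+,\qquad B\psi_+-2p_3\psi_-=\lambda\psi_-.
$$
Since $B$ is invertible, $\psi\ne0$ implies $\psi_-\ne0$ and $\lambda\ne0$. Then
$2\lambda p_3\psi_-=(\mu^2-\lambda^2)\psi_-$. Integrating over a period, we find that the
scalar $\e^{-iTp_3}$ equals $\exp(-iT(M^2-\lambda^2)/2\lambda)$. By \eqref{eq_U_0},
$$
U_0\psi=\exp\big(-iT(M^2+\lambda^2)/2\lambda\big)\psi=\exp(-iTm_*w^{-1})\psi.
$$
This proves the formula and the injectivity of $w$. Finally, $w^2\le m_*^2/M^2<1$ on each
fibre with $k\ne0$, so $|v|^2=1-w^2$ is injective.
\end{proof}

The next lemma expresses the fact that $v$ is the time average of the velocity $\alpha$.

\begin{Lemma}[Correctors]\label{lemma_correctors}
There exist $Y_1,Y_2,Y_3,Y\in\W^0$ commuting with $\e^{-iTp_3}$, with $Y=Y^*$, such that,
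as forms on $\dom(D)$,
\begin{gather}
D(\alpha_j-v_j)=i[D,Y_j]\quad(j=1,2),\qquad\alpha_3-v_3=i[D,Y_3],\label{eq_Y_j}\\
\re(\alpha\cdot v)-|v|^2=i[D,Y].\label{eq_Y}
\end{gather}
\end{Lemma}

\begin{proof}
We compute at fixed $k$. Choose $T$-periodic functions $g_0,g_1,g_2$ with
$2g_0'=|\tilde a|^2+m^2-m_*^2$ and $g_j'=\tilde a_j$ for $j=1,2$. By \eqref{eq_basic},
$$
(M^2-\mu^2)\Lambda_-=i[D,g_0-k_1g_1-k_2g_2]
\quad\hbox{and}\quad
G_{33}\Lambda_+=[D,G_3\Lambda_+]+G\mu^2\Lambda_-.
$$
Since $\Lambda_--G_{33}=GM^2\Lambda_--G_{33}\Lambda_+$, it follows that
\begin{equation}\label{eq_Y_0}
\Lambda_--G_{33}=i[D,Y_0],\qquad Y_0:=Gg_0-G_1g_1-G_2g_2+iG_3\Lambda_+.
\end{equation}
As $\alpha_3-v_3=-2(\Lambda_--G_{33})$, we can take $Y_3:=-2Y_0$.

For $j=1,2$, \eqref{eq_basic} gives $D\alpha_j\Lambda_-=B\alpha_j\Lambda_-$ and
$D\alpha_j\Lambda_+=[D,\alpha_j\Lambda_+]+\alpha_jB\Lambda_-$. Using
$B\alpha_j+\alpha_jB=2(k_j-\tilde a_j)$, we obtain
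$$
D\alpha_j=2k_j\Lambda_-+i[D,g_j-i\alpha_j\Lambda_+].
$$
Moreover $Dv_j=2k_jG_{33}$. In view of \eqref{eq_Y_0}, we can take
$Y_j:=2p_jY_0+g_j-i\alpha_j\Lambda_+$. This operator belongs to $\W^0$ because
$$
p_jY_0=G_jg_0-G_{j1}g_1-G_{j2}g_2+iG_{j3}\Lambda_+.
$$
Integration over $k$ gives \eqref{eq_Y_j}. Finally $v_j=2G_jD$ for $j=1,2$, so
\eqref{eq_Y} holds with $Y:=\re(2G_1Y_1+2G_2Y_2+v_3Y_3)$.
\end{proof}

Small values of $D$ correspond to electrons travelling with the wave. The factor $D$ in
\eqref{eq_Y_j} reflects their large transverse oscillations. It is absent from
\eqref{eq_Y}, and in the next estimate it costs only a factor $|t|^{1/2}$.

\begin{Proposition}[Uniform drift]\label{prop_drift}
One has $U_0(t)^*x_jU_0(t)=x_j+tv_j+Z_j(t)$ with $\|Z_j(t)\|\le\Const|t|^{1/2}$ for
$|t|\ge1$ and $j=1,2,3$.
\end{Proposition}

\begin{proof}
By Lemma \ref{lemma_propagators}(a) and \eqref{eq_U_0},
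$Z_j(t)=\int_0^t\e^{isD}(\alpha_j-v_j)\e^{-isD}\,\d s$. So \eqref{eq_Y_j} gives
$\|Z_3(t)\|\le2\|Y_3\|$ and $\|DZ_j(t)\|\le2\|Y_j\|$ for $j=1,2$.

Let $j\in\{1,2\}$ and $E_\delta:=\one_{|D|\le\delta}$. Then
$\|(1-E_\delta)Z_j(t)\|\le\Const\delta^{-1}$. By \eqref{eq_basic} we have
$m\|\Lambda_-\psi\|\le\|D\psi\|$, so $\|\Lambda_-E_\delta\|\le\delta/m$. Since
$\alpha_j=\Lambda_-\alpha_j+\alpha_j\Lambda_-$ and $v_j=2G_jD$, this gives
$\|E_\delta(\alpha_j-v_j)E_\delta\|\le\Const\delta$. The operator $Z_j(t)$ is self-adjoint,
and therefore $\|Z_j(t)\|\le\Const(\delta^{-1}+|t|\delta)$. We take $\delta=|t|^{-1/2}$.
\end{proof}

\begin{Lemma}[Local compactness]\label{lemma_local}
Let $\phi$ be a continuous function on $\R^3$ vanishing at infinity, and let
$L(t):=\re(\alpha\cdot v(t))$. Then $\phi w$, $[\phi,v_j(t)]$ and $\phi(L(t)-1)$ are
compact.
\end{Lemma}

\begin{proof}
By translation we may take $t=0$. By density we may assume that $\phi$ is real and that
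$\widehat\phi\in C^\infty_{\rm c}$.

(i) Since $2\Lambda_-p_3=B-D$, the operator $\Lambda_-N^{-1/2}$ is bounded from $\H$ to
$\Sob^1$. So $\phi\Lambda_-G$ and $\phi\Lambda_-G_j$ are compact. By \eqref{eq_basic},
$\Lambda_+G_3=B\Lambda_-G$, that is,
\begin{equation}\label{eq_G_3}
G_3=\Lambda_-G_3+\alpha_1\Lambda_-G_1+\alpha_2\Lambda_-G_2+b\Lambda_-G.
\end{equation}
Thus $\phi G_3$ and $\phi w$ are compact.

(ii) Let $\tilde v:=(v_1,v_2,v_3-\alpha_3)$ and $\Pi_R:=\one_{|p_\perp|\le R}$. We have
$$
\tilde v_j=2k_jG_3\quad(j=1,2),\qquad\tilde v_3=2\big(M^2\Lambda_-G-\Lambda_+BG_3\big).
$$
By (i), $\phi\tilde v_j\Pi_R$ and its adjoint $\tilde v_j\Pi_R\phi$ are compact for all
$R$. Let $X:=[\phi,v_j]=[\phi,\tilde v_j]$. Since $\phi\Pi_R=\Pi_{R'}\phi\Pi_R$ for $R'$
large, $X\Pi_R$ is compact, and so is $\Pi_RX=-(X\Pi_R)^*$. Each term of \eqref{eq_com_G}
begins or ends with one of $G_1,G_2,G_3$, and $\|G_l(1-\Pi_R)\|\le1/R$. Hence
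$\|(1-\Pi_R)X(1-\Pi_R)\|\to0$ as $R\to\infty$, and $X$ is compact.

(iii) Using \eqref{eq_basic} again, we get
\begin{align*}
\tfrac12(\alpha\cdot v-1)
&=(\alpha_\perp\cdot k)G_3-\Lambda_+BG_3-M^2\Lambda_-G\\
&=-\Lambda_+bG_3+\big((\alpha_\perp\cdot k)B-M^2\big)\Lambda_-G\\
&=-\Lambda_+bG_3+\alpha_1b\Lambda_-G_1+\alpha_2b\Lambda_-G_2-m_*^2\Lambda_-G.
\end{align*}
So $\phi(\alpha\cdot v-1)$ is compact by (i), and then $(\alpha\cdot v-1)\phi$ is compact
by (ii). The last claim follows.
\end{proof}

\subsection{Time spent near the nucleus}\label{Sec_Coulomb}

Apart from \eqref{eq_domain}, the following lemma is all that we need to know about the
singularity. Local smoothing estimates for $H_\nu$ were obtained by Cacciafesta and
S\'er\'e \cite{CS16} from its explicit diagonalisation. The qualitative statement below
has a short proof based on scale invariance.

\begin{Lemma}[Sojourn time]\label{lemma_sojourn}
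For each $t_1>0$, one has
$$
\lim_{\delta\to0}\;\sup_{\|\psi\|=1}\int_0^{t_1}
\big\|\one_{|x|\le\delta}\,U(t)\psi\big\|^2\,\d t=0.
$$
\end{Lemma}

\begin{proof}
(i) Let $E_l$ be the spectral projection of $H_\nu$ for $[l,l+1)$. We claim that
$$
\epsilon(\delta):=\sup_{l\in\Z}\big\|\one_{|x|\le\delta}E_l\big\|\longrightarrow0
\qquad\hbox{as $\delta\to0$.}
$$
For fixed $l$ the norm tends to $0$, because $E_l$ is bounded from $\H$ to
$\Sob^{1/2}\subset{\rm L}^3$. Let now $|l|\ge2$, let $\psi=E_l\psi$ have norm $1$, and put
$u:=\phi_\delta\psi$. In the sense of distributions,
$$
(\alpha\cdot p)(x_ju)=x_j\phi_\delta H_\nu\psi+\nu x_j|x|^{-1}u
-i\big(\alpha\cdot\nabla(x_j\phi_\delta)\big)\psi.
$$
Hence $\|\nabla(x_ju)\|\le\Const(\delta|l|+1)$, and the same bound holds for
$\|x\cdot\nabla u\|$. The unitary dilations
$(\mathsf d_\theta u)(x):=\e^{3\theta/2}u(\e^\theta x)$ therefore satisfy
$$
\|\mathsf d_\theta u-u\|\le\Const|\theta|(\delta|l|+1).
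$$
By \eqref{eq_domain}, $H_\nu\mathsf d_\theta=\e^\theta\mathsf d_\theta H_\nu$. The intervals
$\e^{2r/|l|}[l,l+1)$, $r=1,\ldots,n$, are disjoint, so the vectors $\mathsf d_{2r/|l|}\psi$
are orthonormal. By Bessel's inequality, there is $\theta\in(0,2n/|l|]$ with
$|\langle\mathsf d_\theta\psi,u\rangle|\le n^{-1/2}$. Thus
$$
\big\|\one_{|x|\le\delta}\psi\big\|^2
\le\langle\psi,u\rangle
=\langle\mathsf d_\theta\psi,\mathsf d_\theta u\rangle
\le n^{-1/2}+\Const n\big(\delta+|l|^{-1}\big).
$$
It follows that $\limsup_{\delta\to0}\epsilon(\delta)^2\le n^{-1/2}+\Const n/l_0$ for all
$n\ge1$ and $l_0\ge2$, which proves the claim.

(ii) Take $h$ with $\widehat h\in C^\infty_{\rm c}(\R)$ and $|h|\ge1$ on $[0,t_1]$. By
Plancherel's theorem,
$$
\int_0^{t_1}\big\|\one_{|x|\le\delta}\e^{-itH_\nu}\psi\big\|^2\d t
\le\Const\int_\R\big\|\one_{|x|\le\delta}\widehat h(H_\nu+\lambda)\psi\big\|^2\d\lambda
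\le\Const\epsilon(\delta)^2\|\psi\|^2.
$$
The operators $H(s)-H_\nu$ are uniformly bounded, and
$$
U(t)\psi=\e^{-itH_\nu}\psi-i\int_0^t\e^{-i(t-s)H_\nu}\big(H(s)-H_\nu\big)U(s)\psi\,\d s.
$$
By Minkowski's inequality, the same estimate holds for $U(t)$ with another constant.
\end{proof}

\subsection{Mourre estimate and spectrum of $U$}\label{Sec_Mourre}

We define on $\DD$ the symmetric operators
$$
Q(t):=\tfrac12\big(x\cdot v(t)+v(t)\cdot x\big),\qquad Q:=Q(0),\qquad A_0:=Q-Y,
$$
and
$$
A_n:=\frac1n\sum_{j=0}^{n-1}U^{-j}A_0U^j,\qquad
K_n:=U^*A_nU-A_n=\frac1n\big(U^{-n}A_0U^n-A_0\big),\qquad n\ge1.
$$
Averaging a conjugate operator along the dynamics in this way is a technique of
\cite{Tie15}. Since $U_0(t)^*v(t)U_0(t)=v$, Lemma \ref{lemma_propagators}(a) gives
\begin{equation}\label{eq_dQ}
\frac\d{\d t}\,U_0(t)^*Q(t)U_0(t)=U_0(t)^*L(t)U_0(t)=\e^{itD}\re(\alpha\cdot v)\e^{-itD}.
\end{equation}
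Integrating over a period and using \eqref{eq_Y}, we obtain the exact identity
\begin{equation}\label{eq_free_Mourre}
U_0^*A_0U_0-A_0=T|v|^2=T(1-w^2).
\end{equation}

\begin{Lemma}[Conjugate operators]\label{lemma_regular}
Let $n\ge1$. Then $A_n-Q\in\W^0$ and $A_n$ is essentially self-adjoint on $\DD$. Its
closure, still denoted by $A_n$, satisfies $\dom(\X^s)\subset\dom(\langle A_n\rangle^s)$
for $s\in[0,1]$, and the pair $(U,A_n)$ is $\sigma$-regular.
\end{Lemma}

\begin{proof}
(i) Let $V_\infty:=-\kappa\X^{-1}$ and $J(t):=U_0(t)^*\chi U(t)$. By Lemma
\ref{lemma_propagators}(b) and Assumption \ref{ass},
$$
J'(t)+iU_0(t)^*V_\infty U_0(t)J(t)\in\W^{1+\sigma}.
$$
Since $[V_\infty,v_j(t)]\in\W^2$ by Lemma \ref{lemma_G}, the derivative of $J(t)^*v_jJ(t)$
belongs to $\W^{1+\sigma}$. We integrate over a period and recall that $1-\chi$ has compact
support. This gives
\begin{equation}\label{eq_UvU}
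U^*v_jU-v_j\in\W^{1+\sigma}.
\end{equation}
By Lemma \ref{lemma_propagators}, $U^*x_jU-U_0^*x_jU_0$ and $U^*YU-U_0^*YU_0$ belong to
$\W^1$. Furthermore,
$$
U^*x_jv_jU-U_0^*x_jv_jU_0=U^*x_jU\,(U^*v_jU-v_j)+(U^*x_jU-U_0^*x_jU_0)v_j\in\W^\sigma.
$$
With \eqref{eq_free_Mourre}, we get $K_1-T|v|^2\in\W^\sigma$. In particular $K_1\in\W^0$,
and so $A_n-Q\in\W^0$. Since $K_n=\frac1n\sum_{j<n}U^{-j}K_1U^j$, \eqref{eq_UvU} shows that
$X:=K_n-T|v|^2\in\W^\sigma$.

(ii) By (i) and Lemma \ref{lemma_G}, $A_n\in\W^{-1}$ and $[A_n,\X^2]\in\W^{-2}$. Nelson's
commutator theorem \cite[Thm.~X.37]{RS2}, with comparison operator $\X^2$, gives the
essential self-adjointness. The inclusion of domains is clear for $s=1$ and follows for
$s\in[0,1]$ by interpolation. As $U\DD=\DD$ and $K_n$ is bounded, we have
$U\dom(A_n)=\dom(A_n)$.

(iii) The components of $v$ commute, so $[A_n,|v|^2]\in\W^0$ by Lemma \ref{lemma_G}. Hence
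$\|[\e^{irA_n},|v|^2]\|\le\Const\min\{1,|r|\}$. The self-adjoint operator $X$ of (i)
satisfies
$$
\big\|[\e^{irA_n},X]\big\|\le2\big\|(\e^{irA_n}-1)X\big\|
\le4|r|^\sigma\big\|\langle A_n\rangle^\sigma\X^{-\sigma}\big\|\,\big\|\X^\sigma X\big\|.
$$
So the pair $(U,A_n)$ is $\sigma$-regular.
\end{proof}

\begin{Proposition}[Comparison of the commutators]\label{prop_compact}
For each $n\ge1$, the operator $U^{-n}QU^n-U_0^{-n}QU_0^n$ is compact.
\end{Proposition}

\begin{proof}
We use the fact that the integral over a bounded interval of a bounded, strongly
continuous family of compact operators is compact. Indeed, by dominated convergence it
maps weakly null sequences to null sequences.

(i) For $\phi\in C^\infty_{\rm c}(\R^3)$, one has
\begin{equation}\label{eq_phi_Q}
\phi Q(t)\approx\phi\,x\cdot v(t).
\end{equation}
This follows from $\phi[v_j(t),x_j]=[\phi,v_j(t)]x_j-[\phi x_j,v_j(t)]$, since the two
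commutators on the right are compact and belong to $\W^2$ by Lemmas \ref{lemma_local} and
\ref{lemma_G}.

(ii) Let $\delta\in(0,1)$ and $V_\delta:=\chi_{\delta/2}V(t,\cdot)$, so that
$V\chi_\delta=V_\delta\chi_\delta$. Lemma \ref{lemma_propagators}(b) and \eqref{eq_dQ}
give, as forms on $\DD$,
\begin{equation}\label{eq_derivative}
\frac\d{\d t}\,U(t)^*\chi_\delta Q(t)\chi_\delta U(t)=U(t)^*I_\delta(t)U(t),
\end{equation}
where
$$
I_\delta(t):=\chi_\delta L(t)\chi_\delta+i\chi_\delta[V_\delta,Q(t)]\chi_\delta
+2\re\big((\alpha\cdot\nabla\chi_\delta)Q(t)\chi_\delta\big).
$$
The commutator $[V_\delta,v_j(t)]$ is compact by Lemma \ref{lemma_local}. It belongs to
$\W^{1+\sigma}$ because $V_\delta-V_\infty$ does. Therefore $[V_\delta,Q(t)]$ is compact.
Next, every symmetric $X$ satisfies
\begin{equation}\label{eq_cut}
\chi_\delta X\chi_\delta=X-\re\big(\phi_\delta X(1+\chi_\delta)\big).
\end{equation}
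We apply this to $L(t)$, and we apply \eqref{eq_phi_Q} to the last term of $I_\delta(t)$.
Since $|x|\,|\nabla\chi_\delta|$ is bounded uniformly in $\delta$, we find
$$
I_\delta(t)\approx L(t)+\re\big(\one_{|x|\le2\delta}X_\delta(t)\big),
$$
with $X_\delta(t)$ bounded uniformly in $\delta$ and $t$. By the Cauchy--Schwarz inequality
and Lemma \ref{lemma_sojourn},
$$
\Big\|\int_0^{nT}U(t)^*\one_{|x|\le2\delta}X_\delta(t)U(t)\,\d t\Big\|\longrightarrow0
\qquad\hbox{as $\delta\to0$.}
$$
Finally, by \eqref{eq_phi_Q} and \eqref{eq_cut}, $\chi_\delta Q\chi_\delta-Q$ is the sum of
a compact operator and an operator of norm $O(\delta)$. We integrate \eqref{eq_derivative}
over $[0,nT]$ and let $\delta\to0$. The compact operators form a norm closed set, so
$$
U^{-n}QU^n-Q\approx\int_0^{nT}U(t)^*L(t)U(t)\,\d t.
$$

(iii) By \eqref{eq_dQ}, the same relation holds for $U_0$, with equality. The difference of
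the two integrands is
$$
\big(U(t)-U_0(t)\big)^*\big(L(t)-1\big)U(t)+U_0(t)^*\big(L(t)-1\big)\big(U(t)-U_0(t)\big).
$$
It is compact, because $U(t)-U_0(t)\in\W^1$ and $\X^{-1}(L(t)-1)$ is compact.
\end{proof}

\begin{Proposition}[Mourre estimate]\label{prop_Mourre}
Let $\Theta\subset\T$ be open with $\overline\Theta\cap\tau_*=\varnothing$. Then there exist
$n\ge1$ and $c>0$ such that $E^U(\Theta)K_nE^U(\Theta)\gtrsim cE^U(\Theta)$.
\end{Proposition}

\begin{proof}
Proposition \ref{prop_compact} and \eqref{eq_free_Mourre} imply that
$$
K_n\approx T(1-w^2)+\tfrac1n\big(U_0^{-n}YU_0^n-U^{-n}YU^n\big)\ge T(1-w^2)-\tfrac2n\|Y\|.
$$
Take an open set $\Theta'\supset\overline\Theta$ whose closure does not meet $\tau_*$. By
Lemma \ref{lemma_U_0}, the spectrum of $w$ on $\Ran E^{U_0}(\Theta')$ stays away from
$\pm1$, so $\rho:=\|wE^{U_0}(\Theta')\|<1$. The operator $w(U-U_0)$ is compact by Lemmas
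\ref{lemma_propagators}(c) and \ref{lemma_local}. Lemma \ref{lemma_transfer} now gives the
estimate with $c=T(1-\rho^2)-2\|Y\|/n$, which is positive for $n$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_spectrum}]
By Lemma \ref{lemma_regular} and Proposition \ref{prop_Mourre}, Theorem \ref{thm_FRT}
applies to every open set whose closure does not meet $\tau_*$. The finite set $\tau_*$
carries no continuous measure, so the claims on the spectrum follow. For the last claim we
may assume $s\le1$, and then $\X^{-s}\langle A_n\rangle^s$ is bounded.
\end{proof}

\subsection{Wave operators}\label{Sec_wave}

We write the proofs for $t\to+\infty$. For $t\to-\infty$ they are the same, with $(U,A_n)$
replaced by $(U^*,-A_n)$. This pair is $\sigma$-regular and its commutator $UK_nU^*$
satisfies the same Mourre estimate.

\begin{Lemma}[Minimal velocity]\label{lemma_minimal}
There is a dense set of vectors $\psi\in\H_{\rm p}(U)^\perp$ for each of which there exists
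$\varepsilon>0$ such that
\begin{equation}\label{eq_minimal}
\big\|\one_{|x|\le2\varepsilon t}\,U(t)\psi\big\|\le\Const t^{-\sigma/2},\qquad t\ge1.
\end{equation}
\end{Lemma}

\begin{proof}
The vectors satisfying \eqref{eq_minimal} for some $\varepsilon$ form a vector space. Take a
point outside the closed countable set $\tau_*\cup\sigma_{\rm p}(U)$, and let $A$ be a
conjugate operator given by Proposition \ref{prop_Mourre} near this point. When an open arc
$\Theta$ shrinks to the point, $E^U(\Theta)$ tends strongly to $0$, and the compact term in
the Mourre estimate becomes small in norm. So the hypothesis of Proposition
\ref{prop_escape} holds for some $\Theta$ and some $c>0$. By a partition of unity, it is
enough to prove \eqref{eq_minimal} for $\psi=f(U)\varphi$ with
$f\in C^\infty_{\rm c}(\Theta)$ and $\varphi\in\DD$.

The functions $\X|\nabla\phi_R|$ are bounded uniformly in $R\ge1$. Since $A-Q\in\W^0$,
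Lemma \ref{lemma_G} provides a constant $C_0$ such that
$$
\|A\phi_R\|\le C_0R\quad\hbox{and}\quad\big\|[A,\phi_R]\big\|\le C_0,\qquad R\ge1.
$$
For $n$ large, put $R:=cn/(2C_0)$ and $S:=\phi_{2R}(A/n)\phi_{2R}$. Then $\|S\|\le c$ and
$$
(A/n)\phi_R-\phi_RS=n^{-1}[A,\phi_R]\phi_{2R}=O(n^{-1}).
$$
Let $F\in C^\infty(\R,[0,1])$ be equal to $0$ on $(-\infty,c]$ and to $1$ on $[2c,\infty)$.
Then $F(S)=0$, so $\|F(A/n)\phi_R\|=O(n^{-1})$ by \eqref{eq_lipschitz}. With Proposition
\ref{prop_escape}, we obtain $\|\phi_RU^n\psi\|=O(n^{-\sigma/2})$. For $t=nT+s$ with
$s\in[0,T]$, we have $U(t)=U(s)U^n$, and $[\phi_R,U(s)]=O(n^{-1})$ by \eqref{eq_scaled}.
This gives \eqref{eq_minimal} with $\varepsilon=c/(8C_0T)$.
\end{proof}

As is customary in long-range scattering (see \cite{DG97}), we now compare $V$ with a
potential which decays in time. For $\varepsilon>0$, let
$$
\vartheta(y):=-\kappa|y|^{-1}\chi_{\varepsilon/2}(y).
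$$
This function equals $-\kappa/|y|$ for $|y|\ge\varepsilon$. It belongs to $\F$, because
$\Delta\vartheta\in C^\infty_{\rm c}$ and $|\xi|^{-2}$ is locally integrable in $\R^3$. For
$t\ge1$ we set
$$
y_t:=U_0(t)^*(x/t)U_0(t)\quad\hbox{and}\quad\Phi(t):=\exp\big(-i\vartheta(v)\ln t\big),
$$
and we let $\Gamma(t)$ be the unitary solution of
$i\Gamma'(t)=t^{-1}\vartheta(y_t)\Gamma(t)$ with $\Gamma(1)=1$.

\begin{Lemma}\label{lemma_Dollard}
\begin{enumerate}
\item[(a)] For $\zeta\in\F$ and $\varphi\in\dom(\X)$, one has
$\|(\zeta(y_t)-\zeta(v))\Phi(t)\varphi\|=O(t^{-1/2})$. For arbitrary $\varphi\in\H$, this
norm tends to $0$.
\item[(b)] The limit $\slim_{t\to\infty}\Phi(t)^*\Gamma(t)$ exists.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) By Lemma \ref{lemma_G}, $\|[x_j,\e^{i\xi\cdot v}]\|\le\Const|\xi|$. In particular
$[x_j,\zeta(v)]$ is bounded for $\zeta\in\F$. By Duhamel's formula, one has on $\dom(\X)$
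$$
\zeta(y_t)-\zeta(v)=i\int_{\R^3}\int_0^1\widehat\zeta(\xi)\,\e^{i(1-s)\xi\cdot y_t}\,
\xi\cdot(y_t-v)\,\e^{is\xi\cdot v}\,\d s\,\d\xi.
$$
Since $y_t-v=(x+Z(t))/t$, Proposition \ref{prop_drift} yields
\begin{equation}\label{eq_key}
\big\|(\zeta(y_t)-\zeta(v))\varphi\big\|
\le\Const\big(t^{-1}\|\X\varphi\|+t^{-1/2}\|\varphi\|\big).
\end{equation}
The first claim follows because $\|[x_j,\Phi(t)]\|\le\Const\ln t$. The second follows by
density.

(b) We have $x=ty_t-tv-Z(t)$, and the components of $y_t$ commute. Therefore
$$
[x_j,\vartheta(y_t)]=-t\,U_0(t)^*\big[v_j(t),\vartheta(x/t)\big]U_0(t)
-\big[Z_j(t),\vartheta(y_t)\big].
$$
The first term is $O(1)$ by \eqref{eq_scaled}, and the second is $O(t^{1/2})$. Hence
$$
\big\|[x_j,\Gamma(t)]\big\|\le\int_1^ts^{-1}\big\|[x_j,\vartheta(y_s)]\big\|\,\d s
=O(t^{1/2}).
$$
For $\varphi\in\dom(\X)$, we then deduce from \eqref{eq_key} that
$$
\frac\d{\d t}\,\Phi(t)^*\Gamma(t)\varphi
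=it^{-1}\Phi(t)^*\big(\vartheta(v)-\vartheta(y_t)\big)\Gamma(t)\varphi=O(t^{-3/2}),
$$
which is integrable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_complete}]
For $\varepsilon>0$, let $J(t):=U_0(t)^*\chi_{\varepsilon t}U(t)$. On the support of
$\chi_{\varepsilon t}$ one has $t^{-1}\vartheta(x/t)=-\kappa/|x|$. So Lemma
\ref{lemma_propagators}(b) gives
\begin{equation}\label{eq_J}
J'(t)=-it^{-1}\vartheta(y_t)J(t)+U_0(t)^*r_tU(t),
\end{equation}
where $r_t$ is a matrix-valued function with
$$
|r_t(x)|\le\Const\big(t^{-1}\one_{|x|\le2\varepsilon t}+t^{-1-\sigma}\big),\qquad t\ge1.
$$

(i) \emph{Existence.} Let $\varphi=f(v)\varphi_0$ with $\varphi_0\in\DD$ and
$f\in C^\infty_{\rm c}(\{|y|>2\varepsilon\})$. As $\varepsilon$ varies, these vectors are
dense because $|v|$ is injective. We have $\varphi\in\dom(\X)$ and
$\Phi(t)\varphi=\exp(i\kappa|v|^{-1}\ln t)\varphi$. We apply Lemma \ref{lemma_Dollard}(a)
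with $\zeta\in C^\infty_{\rm c}$ such that $\zeta f=0$ and $\zeta=1$ for
$|y|\le2\varepsilon$. This gives
\begin{equation}\label{eq_free_minimal}
\big\|\one_{|x|\le2\varepsilon t}\,U_0(t)\Phi(t)\varphi\big\|=O(t^{-1/2}).
\end{equation}
By \eqref{eq_J},
$$
\frac\d{\d t}\,J(t)^*\Phi(t)\varphi
=it^{-1}J(t)^*\big(\vartheta(y_t)-\vartheta(v)\big)\Phi(t)\varphi
+U(t)^*r_t^*U_0(t)\Phi(t)\varphi.
$$
The right-hand side is $O(t^{-3/2}+t^{-1-\sigma})$, so $J(t)^*\Phi(t)\varphi$ converges. By
\eqref{eq_free_minimal}, $U(t)^*U_0(t)\Phi(t)\varphi$ has the same limit. Hence $\Omega_+$
exists and is an isometry. The relation $U\Omega_+=\Omega_+U_0$ follows from
$U(t+T)=U(t)U$, $U_0(t+T)=U_0(t)U_0$ and $\ln(t+T)-\ln t\to0$.

If $\psi$ is an eigenvector of $U$, the orbit $\{U(t)\psi\}_{t\in\R}$ is relatively
compact. On the other hand, $U_0(t)\Phi(t)\varphi$ tends weakly to $0$ by
\eqref{eq_free_minimal}. Thus $\langle\psi,\Omega_+\varphi\rangle=0$, and
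$\Ran\Omega_+\subset\H_{\rm p}(U)^\perp$.

(ii) \emph{Completeness.} Let $\psi$ and $\varepsilon$ be as in Lemma \ref{lemma_minimal}.
By \eqref{eq_J} and \eqref{eq_minimal},
$$
\frac\d{\d t}\,\Gamma(t)^*J(t)\psi=\Gamma(t)^*U_0(t)^*r_tU(t)\psi=O(t^{-1-\sigma/2}).
$$
So $\Gamma(t)^*J(t)\psi$ converges. By Lemma \ref{lemma_Dollard}(b), $\Phi(t)^*J(t)\psi$
converges to some $\varphi\in\H$. Using \eqref{eq_minimal} to remove the cutoff, we get
$$
\lim_{t\to\infty}\big\|U(t)\psi-U_0(t)\Phi(t)\varphi\big\|=0.
$$
For $\zeta\in C^\infty_{\rm c}(\{|y|<2\varepsilon\})$, Lemma \ref{lemma_Dollard}(a) and
\eqref{eq_minimal} then imply
$$
\|\zeta(v)\varphi\|=\lim_{t\to\infty}\big\|\zeta(x/t)U(t)\psi\big\|=0.
$$
Therefore $\Phi(t)\varphi=\exp(i\kappa|v|^{-1}\ln t)\varphi$ and $\psi=\Omega_+\varphi$.
Such vectors $\psi$ are dense in $\H_{\rm p}(U)^\perp$ and $\Ran\Omega_+$ is closed, so the
two spaces coincide.
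\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_velocity}]
For an eigenvector of $U$, both claims follow from the relative compactness of its orbit.
By Theorem \ref{thm_complete}, it remains to consider $\psi=\Omega_\pm\varphi$ with
$\varphi$ in a dense set, and $t\to\pm\infty$. Again we treat the sign $+$.

(a) We may assume $f\in C^\infty_{\rm c}$ and take $\varphi$ as in part (i) of the previous
proof. Lemma \ref{lemma_Dollard}(a) then shows that $U(t)^*f(x/t)U(t)\Omega_+\varphi$
converges to $\Omega_+f(v)\varphi$.

(b) The matrix $b$ is a uniform limit of smooth periodic functions. So, by \eqref{eq_G_3},
$w$ is a norm limit of operators which are bounded from $\H$ to $\Sob^1$, and
$\|\one_{|p|\ge R}\,w\|\to0$ as $R\to\infty$. The vectors $\varphi=w\varphi_0$ are dense by
Lemma \ref{lemma_U_0}. For them, \eqref{eq_U_0} gives
$$
\big\|\one_{|p|\ge R}\,U_0(t)\exp(i\kappa|v|^{-1}\ln t)\varphi\big\|
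\le\big\|\one_{|p|\ge R}\,w\big\|\,\|\varphi_0\|.
$$
This controls $U(t)\Omega_+\varphi$ for large $t$. On bounded time intervals the orbit is
relatively compact, and the claim follows.
\end{proof}

\end{document}
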